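\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
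\newcommand{\kb}{\overline{k}}

\title[Stable birational periodicity of Hilbert schemes]{On the Stable Birational Periodicity of Hilbert schemes of points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of a theorem of Porzio: if $X$ is a geometrically rational surface over any field, then $\Hilb^n_X$ and $\Hilb^{n+\ind(X)}_X$ are stably birational for all large $n$. The classification of minimal surfaces and the resulting case analysis are replaced by a single family of linear systems, made of curves with a point of growing multiplicity. The proof applies to every surface that becomes birationally ruled over the algebraic closure. In characteristic zero it follows that the motivic zeta function of such a surface is rational modulo $[\mathbb{A}^1_k]$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
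\tableofcontents

\section{Introduction and Outline}

Fix a field $k$ and a smooth, projective, geometrically connected surface $X$ over $k$. Write $\Hilb^n_X$ for the Hilbert scheme of length $n$ subschemes of $X$, and $\ind(X)$ for the greatest common divisor of the degrees of the closed points of $X$. We are interested in how the stable birational type of $\Hilb^n_X$ varies with $n$. The first results pointed in opposite directions.

\begin{theorem*}[Koll\'ar, {\cite[Thm.~1]{Ko}}]
If $X_{\kb}\cong\PP^2_{\kb}$, then the stable birational type of $\Hilb^n_X$ depends only on $\gcd(n,\ind(X))$.
\end{theorem*}

\begin{theorem*}[Litt, {\cite[Thm.~19]{Li}}]
Suppose that $k$ has characteristic zero and $H^0(X,\omega_X)\neq0$. Then each $\Hilb^n_X$ is stably birational to $\Hilb^{n'}_X$ for only finitely many $n'$.
\end{theorem*}

Porzio then showed that the periodicity found by Koll\'ar holds, from some point on, for all geometrically rational surfaces.

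\begin{theorem*}[Porzio, {\cite[\S8]{Po}}]
If $X$ is geometrically rational, then $\Hilb^n_X$ is stably birational to $\Hilb^{n+\ind(X)}_X$ for all sufficiently large $n$.
\end{theorem*}

Her proof has two parts. The first shows that a suitable linear system on $X$ gives the periodicity for $n$ in a bounded interval. The second covers all large $n$ by such intervals. It relies on Iskovskikh's classification of minimal surfaces \cite{Is}, with separate constructions for del Pezzo surfaces and for conic bundles. Here the first part is reduced to two short lemmas and the second to one estimate.

\subsection{Results}
The first part takes the following form. The \emph{generic member} of a linear system $\Lambda\cong\PP^r_k$ is the fiber of the universal divisor over the generic point of $\Lambda$. It is a scheme over the field $k(\Lambda)$.

\begin{thm}\label{thmA}
Let $\Lambda$ be a linear system of dimension $r$ on a smooth, projective, geometrically connected surface $Y$. Suppose that its generic member is a smooth, geometrically connected curve of genus $g$ which carries a line bundle of degree $d\geq0$. Then $\Hilb^n_Y$ is stably birational to $\Hilb^{n+d}_Y$ for every positive integer $n$ with
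\[
g\leq n\leq r-d .
\]
\end{thm}

Call $X$ \emph{ruled over $\kb$} if $X_{\kb}$ is birational to the product of $\PP^1$ and a curve. Geometrically rational surfaces have this property, so the main theorem contains Porzio's.

\begin{thm}\label{thmB}
Let $X$ be a smooth, projective, geometrically connected surface over an arbitrary field $k$, ruled over $\kb$. There is an integer $n_0$ such that $\Hilb^n_X$ is stably birational to $\Hilb^{n+\ind(X)}_X$ for all $n\geq n_0$. In particular, the $\Hilb^n_X$ fall into finitely many stable birational classes.
\end{thm}

The idea is as follows. Choose an ample divisor $H$ with $K_X\cdot H<0$. The intervals $[g,r-d]$ of the systems $|eH|$ have length of order $e$, but they may leave gaps of the same order. Requiring the curves to have multiplicity $m$ at a fixed closed point lowers the interval by an amount of order $m^2$, and shortens it only by an amount of order $m$. Multiplicities $m=O(\sqrt e)$ therefore sweep out each gap, with a negligible loss of length.

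Several ingredients come from earlier work. The comparison of two Hilbert schemes through the relation $Z'\sim Z+D$ on a moving curve is Porzio's. So is the use of a blow-up to shift an interval, which she does with the fixed multiplicity $2$ \cite[\S7.1]{Po}. Applying Riemann--Roch on a curve through a given zero-cycle goes back to Coray \cite{Co}. Proposition~\ref{prop:surface} is a function field version of a construction of Colliot-Th\'el\`ene \cite[Prop.~2.7, 2.8]{CT}; see also \cite[\S2]{Vo}. What is new here is to let the multiplicity grow, and to separate the two halves of Porzio's correspondence by working on the generic curve. The resulting estimate resembles the classical bound on gaps between sums of two squares \cite{BC}. No result of \cite{Po} is used.

\subsection{Application to the motivic zeta function}
Let $\LL=[\mathbb{A}^1_k]\in K_0(Var/k)$, and let
\[
\zeta_{\mathrm{mot}}(X,t)=\sum_{n\geq0}[\Sym^n_X]\,t^n
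\]
be Kapranov's zeta function \cite{Ka}. The deduction made in \cite[\S9]{Po} for geometrically rational surfaces now gives the following.

\begin{thm}\label{thmC}
If $k$ has characteristic zero and $X$ is ruled over $\kb$, then the image of $(1-t^{\ind(X)})\,\zeta_{\mathrm{mot}}(X,t)$ in $(K_0(Var/k)/(\LL))[[t]]$ is a polynomial.
\end{thm}

\subsection{Outline}
Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:inc} studies two incidence correspondences, which yield Theorem~\ref{thmA} in Section~\ref{sec:stable}. Section~\ref{sec:large} contains the estimate, and Section~\ref{sec:ruled} completes the proof of Theorem~\ref{thmB}. Theorem~\ref{thmC} is deduced in Section~\ref{sec:zeta}.

\subsection{Notation}
From now on, a \emph{surface} is smooth, projective and geometrically connected. Two integral varieties are stably birational if their function fields have purely transcendental extensions that are isomorphic over the ground field. For a vector bundle $\mathcal{E}$, we denote by $\PP(\mathcal{E})$ the bundle of lines in $\mathcal{E}$. If $\mathcal{E}$ has positive rank, the function field of $\PP(\mathcal{E})$ is purely transcendental over that of the base.

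\section{Preliminaries}\label{sec:prelim}

\begin{fact}[\cite{Fo}; {\cite[\S9.3]{BLR}}]\label{fact:hilb}
If $Y$ is a surface, then $\Hilb^j_Y$ is smooth, projective and geometrically connected. If $\mathcal{C}\to B$ is a smooth projective family of geometrically connected curves, then $\Hilb^j_{\mathcal{C}/B}\to B$ is smooth and projective with geometrically connected fibers.
\end{fact}

In particular, birational surfaces have birational Hilbert schemes: a common dense open subset $U$ gives a common dense open subset $\Hilb^j_U$.

\begin{fact}[{\cite[\S8.2, Prop.~7, and \S9.3]{BLR}}]\label{fact:abel}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over a field $K$. Let $j\geq\max(g,1)$, and let $a_j\colon\Hilb^j_C\to\Pic^j_C$ be the Abel--Jacobi map.
\begin{enumerate}
\item The scheme $\Pic^j_C$ is geometrically integral of dimension $g$, and $a_j$ is surjective.
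\item Let $T$ be a $K$-variety and $\mathcal{N}$ a line bundle on $C\times T$ having degree $j$ and vanishing $H^1$ on every fiber over $T$. Then $\mathrm{pr}_{T*}\mathcal{N}$ is a vector bundle of rank $j+1-g$, and the pullback of $a_j$ along $[\mathcal{N}]\colon T\to\Pic^j_C$ is $\PP(\mathrm{pr}_{T*}\mathcal{N})\to T$.
\end{enumerate}
\end{fact}

For $j$ in this range, the classes with $H^1=0$ form a dense open subset of $\Pic^j_C$. Indeed, by Serre duality the others are the classes $\omega_C(-G)$ with $G$ effective of degree $2g-2-j<g$.

The last fact has content only when $k$ is imperfect.

\begin{fact}[{\cite[Thm.~9.2]{GLL}}]\label{fact:index}
The index of a smooth $k$-variety is the greatest common divisor of the degrees of its closed points with residue field separable over $k$.
\end{fact}

\section{Two Incidence Correspondences}\label{sec:inc}

\subsection{From a surface to its generic curve}
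Let $Y$ be a surface, $\cL$ a line bundle on $Y$, and $V\subseteq H^0(Y,\cL)$ a subspace of dimension $r+1$. Put $\Lambda=\PP(V)$ and $K=k(\Lambda)$. Assume that the generic member $C/K$ of $\Lambda$ is smooth and geometrically connected. The same then holds for all members over some dense open $B\subseteq\Lambda$.

\begin{proposition}\label{prop:surface}
For $1\leq j\leq r$, the function field $K(\Hilb^j_C)$ is a purely transcendental extension of $k(\Hilb^j_Y)$.
\end{proposition}

\begin{proof}
Let $\cL^{[j]}$ be the rank $j$ vector bundle on $\Hilb^j_Y$ with fiber $H^0(Z,\cL|_Z)$ at $Z$, and let $\rho\colon V\otimes\cO\to\cL^{[j]}$ be the restriction map. Consider the closed subscheme
\[
\Inc=\{(Z,\Gamma): Z\subseteq\Gamma\}\subseteq\Hilb^j_Y\times\Lambda ,
\]
defined by requiring $\rho$ to kill the equation of $\Gamma$. It has two open subschemes of interest.
\begin{itemize}
\item The part over $B$ is the relative Hilbert scheme of the universal curve. By Fact~\ref{fact:hilb} it is integral, with function field $K(\Hilb^j_C)$.
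\item The part over the open set $U\subseteq\Hilb^j_Y$ where $\rho$ is surjective is $\PP(\ker\rho|_U)$, and $\ker\rho|_U$ is a vector bundle of rank $r+1-j\geq1$.
\end{itemize}
It suffices to show that these two open subschemes meet, which can be checked over $\kb$.

Take $\Gamma\in B(\kb)$. The only sections in $V_{\kb}$ vanishing on $\Gamma$ are the scalar multiples of its equation. So $V_{\kb}$ restricts to an $r$-dimensional space of sections on the integral curve $\Gamma$. As $j\leq r$, we can choose $j$ points of $\Gamma$ one after another, each imposing a new linear condition on this space. They form a subscheme $Z\in U(\kb)$, and $(Z,\Gamma)$ lies in both open subschemes.
\end{proof}

\subsection{Divisors on a curve}

\begin{proposition}\label{prop:curve}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over a field $K$, and let $D$ be a divisor of degree $d\geq0$ on $C$. For $n\geq\max(g,1)$, the varieties $\Hilb^n_C$ and $\Hilb^{n+d}_C$ are stably birational over $K$.
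\end{proposition}

\begin{proof}
Identify $\Pic^n_C$ with $\Pic^{n+d}_C$ by $\xi\mapsto\xi(D)$. Let $W$ be the dense open set of classes $\xi$ with $H^1(\xi)=H^1(\xi(D))=0$. Its preimages $S\subseteq\Hilb^n_C$ and $S'\subseteq\Hilb^{n+d}_C$ are dense open subsets by Fact~\ref{fact:abel}(1). Let $\mathcal{Z}$ and $\mathcal{Z}'$ be the universal divisors over them, and consider
\[
S\times_WS'=\{(Z,Z')\in S\times S' : Z'\sim Z+D\}.
\]
Apply Fact~\ref{fact:abel}(2) to $\cO(\mathcal{Z}+D)$ on $C\times S$ and to $\cO(\mathcal{Z}'-D)$ on $C\times S'$. It shows that $S\times_WS'$ is the projectivization of a vector bundle of rank $n+d+1-g$ on $S$, and also of one of rank $n+1-g$ on $S'$. Both ranks are positive.
\end{proof}

\section{Stable Birationality within an interval}\label{sec:stable}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $C$ be the generic member, over $K=k(\Lambda)$. Since $n+d\leq r$, Proposition~\ref{prop:surface} shows that $K(\Hilb^n_C)$ and $K(\Hilb^{n+d}_C)$ are purely transcendental over $k(\Hilb^n_Y)$ and $k(\Hilb^{n+d}_Y)$ respectively. Since $n\geq g$, Proposition~\ref{prop:curve} shows that the first two fields have purely transcendental extensions which are isomorphic over $K$, and hence over $k$.
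\end{proof}

\begin{remark}
Although we do not need it below, Theorem~\ref{thmA} contains the criterion \cite[Cor.~6.3]{Po}, without the assumption $H^1(X,\cO_X)=0$. There $\cL$ is ample and $Q$ is a geometrically reduced finite subscheme of degree $d$. The sheaf $\cL\otimes\cI_Q$ is globally generated, its sections surject onto $\cL_x/\mathfrak{m}_x^2\cL_x$ at every geometric point $x\notin Q$, and the arithmetic genus $p_a$ of the curves in $|\cL|$ satisfies
\[
p_a\leq n\leq h^0(\cL)-1-2d .
\]
Take $\Lambda=|\cL\otimes\cI_Q|$, so that $r\geq h^0(\cL)-1-d\geq n+d$. Being singular at $x$ imposes three independent conditions on $\Lambda$ if $x\notin Q$, and two if $x\in Q$. Hence the generic member is smooth. It is geometrically connected because it is ample, and $Q$ is a divisor of degree $d$ on it. So Theorem~\ref{thmA} applies. For large powers of $\cL$ the hypotheses on sections hold by Serre's theorems, and Riemann--Roch turns the displayed range into the interval of \cite[Thm.~7.1]{Po}.
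\end{remark}

\section{Behaviour of the Stable Birational classes for large \texorpdfstring{$n$}{n}}\label{sec:large}

\begin{theorem}\label{thm:large}
Let $X$ be a surface having an ample divisor $H$ with $K_X\cdot H<0$. Then $\Hilb^n_X$ is stably birational to $\Hilb^{n+\ind(X)}_X$ for all sufficiently large $n$.
\end{theorem}

\subsection{A blow-up}
Put $d=\ind(X)$. By Fact~\ref{fact:index} there are distinct closed points $Q_1,\dots,Q_s$ with separable residue fields, and integers $u_i$, such that $\sum u_i\deg Q_i=d$. Closed points with separable residue field are dense in the smooth variety $X$, so we may choose one more, $P$. Put $\delta=\deg P$ and $\delta'=\sum\deg Q_i$.

Let $Y$ be the blow-up of $X$ at $P,Q_1,\dots,Q_s$. The center is \'etale over $k$, so $Y$ is again a surface. Let $E,E_1,\dots,E_s$ be the exceptional divisors, and put $E'=\sum E_i$. We use the same letter for a divisor on $X$ and for its pullback to $Y$. The exceptional divisors are orthogonal to each other and to all pullbacks, and
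\[
E^2=-\delta,\qquad E_i^2=-\deg Q_i,\qquad K_Y=K_X+E+E'.
\]

After replacing $H$ by a multiple, we may assume that $H$ and $H-E$ are globally generated on $Y$ and that $H-E-E'$ is very ample. To arrange this, take a very ample multiple $H_1$ such that the ideal sheaves of $P$ and of the whole center, twisted by $H_1$, are globally generated. Then $H_1-E-E'$ defines a closed embedding $Y\hookrightarrow X\times\PP^N$, and $2H_1$ has the required properties. Put
\[
h=H^2>0,\qquad c=-K_X\cdot H>0 .
\]
For positive integers $e$ and $m$, define
\[
L_{e,m}=eH-mE-E',\qquad g(e,m)=1+\frac{he^2-ce}{2}-\delta\,\frac{m(m-1)}{2}.
\]

\begin{lemma}\label{lem:systems}
Let $1\leq m\leq e$. The generic member of $|L_{e,m}|$ is a smooth, geometrically connected curve of genus $g(e,m)$ carrying a line bundle of degree $d$. Moreover
\[
\dim|L_{e,m}|\ \geq\ g(e,m)+ce-\delta m-b ,
\]
where $b=\delta'+2-\chi(\cO_Y)$ does not depend on $e$ or $m$.
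\end{lemma}

\begin{proof}
The divisor
\[
L=L_{e,m}=(H-E-E')+(m-1)(H-E)+(e-m)H
\]
is very ample. By Bertini's theorem over $\kb$ \cite[II.8.18, III.7.9]{Ha}, the generic member of $|L|$ is smooth and geometrically connected. The restriction of $\cO_Y(\sum u_iE_i)$ to it has degree $L\cdot\sum u_iE_i=\sum u_i\deg Q_i=d$. We have
\[
L^2=he^2-\delta m^2-\delta',\qquad K_Y\cdot L=-ce+\delta m+\delta',
\]
so adjunction gives the genus $g(e,m)$.

Since $H$ is nef on $Y$ and $(K_Y-L)\cdot H=-c-he<0$, the divisor $K_Y-L$ has no nonzero sections. Hence $H^2(Y,L)=0$, and Riemann--Roch gives
\[
\dim|L|\geq\chi(L)-1=g(e,m)-K_Y\cdot L+\chi(\cO_Y)-2 .\qedhere
\]
\end{proof}

\subsection{The choice of the multiplicity}

\begin{lemma}\label{lem:cover}
For every sufficiently large $n$ there are integers $1\leq m\leq e$ such that
\[
g(e,m)\leq n\leq\dim|L_{e,m}|-d .
\]
\end{lemma}

\begin{proof}
Let $e$ be the least positive integer with $g(e,1)>n$. Then $e\to\infty$ as $n\to\infty$. In particular $e\geq2$ for large $n$, and by minimality
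\[
g(e,1)-n\leq g(e,1)-g(e-1,1)<he .
\]
Let $m$ be the least positive integer with $g(e,m)\leq n$. Then $m\geq2$ and $g(e,m-1)>n$, so
\[
\delta\,\frac{(m-1)(m-2)}{2}=g(e,1)-g(e,m-1)<he
\]
and
\[
n-g(e,m)<g(e,m-1)-g(e,m)=\delta(m-1).
\]
The first inequality gives $m<2+\sqrt{2he}$, so $m\leq e$ for large $n$. The second, together with Lemma~\ref{lem:systems}, gives
\[
\dim|L_{e,m}|-n\ >\ ce-2\delta m-b\ >\ ce-2\delta\bigl(2+\sqrt{2he}\bigr)-b .
\]
Since $c>0$, the right-hand side exceeds $d$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
For large $n$, choose $e$ and $m$ as in Lemma~\ref{lem:cover}. By Lemma~\ref{lem:systems}, Theorem~\ref{thmA} applies to $|L_{e,m}|$. Thus $\Hilb^n_Y$ is stably birational to $\Hilb^{n+d}_Y$. These varieties are birational to $\Hilb^n_X$ and $\Hilb^{n+d}_X$ respectively.
\end{proof}

\section{Geometrically rational and ruled surfaces}\label{sec:ruled}

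It remains to produce the divisor $H$ over $k$.

\begin{lemma}\label{lem:ample}
If $X$ is ruled over $\kb$, then $X$ has an ample divisor $H$ with $K_X\cdot H<0$.
\end{lemma}

\begin{proof}
Choose a birational map $X_{\kb}\dashrightarrow\PP^1\times T$, with $T$ a smooth projective curve over $\kb$. Resolve it by a sequence of point blow-ups $p\colon X'\to X_{\kb}$. A general fiber $F$ of $X'\to T$ is a smooth rational curve with $F^2=0$, not contracted by $p$. So $F$ is nef and $K_{X'}\cdot F=-2$. As $K_{X'}-p^*K_X$ is linearly equivalent to an effective divisor, we get $p^*K_X\cdot F\leq-2$.

Let $D\subset X$ be the integral curve which is the image of $F$. The irreducible components of $D_{\kb}$ are the Galois conjugates of $p(F)$, and a divisor defined over $k$ has the same degree on each of them. Hence there is a constant $\mu>0$ such that
\[
G\cdot D=\mu\,(p^*G\cdot F)\qquad\text{for every divisor $G$ on $X$.}
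\]
Taking $G$ effective shows that $D$ is nef. Taking $G=K_X$ shows that $K_X\cdot D<0$. If $H_0$ is ample on $X$, then $H=H_0+ND$ is ample for every $N\geq0$ by the Nakai--Moishezon criterion, and $K_X\cdot H<0$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Combine Lemma~\ref{lem:ample} with Theorem~\ref{thm:large}.
\end{proof}

\section{Rationality of the Motivic Zeta function modulo \texorpdfstring{$\LL$}{L}}\label{sec:zeta}

Assume that $k$ has characteristic zero. We follow \cite[\S9]{Po}, using two known results.

The first is weak factorization \cite[Thm.~0.0.1]{Wl}: a birational map of smooth projective $k$-varieties is a composite of blow-ups and blow-downs with smooth centers. Such a blow-up does not change the class modulo $\LL$, and neither does a product with a projective space. So stably birational smooth projective varieties have the same class in $K_0(Var/k)/(\LL)$.

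The second is G\"ottsche's formula \cite{Go}, proved over arbitrary fields in \cite[Thm.~5.1]{LL}:
\[
\sum_{n\geq0}[\Hilb^n_X]\,t^n=\prod_{i\geq1}\zeta_{\mathrm{mot}}(X,\LL^{i-1}t^i).
\]

\begin{proof}[Proof of Theorem~\ref{thmC}]
Modulo $\LL$, all factors with $i\geq2$ are equal to $1$, so $[\Sym^n_X]\equiv[\Hilb^n_X]$. By Theorem~\ref{thmB} and weak factorization, $[\Hilb^{n+\ind(X)}_X]\equiv[\Hilb^n_X]$ for $n\geq n_0$. Therefore the coefficients of $(1-t^{\ind(X)})\,\zeta_{\mathrm{mot}}(X,t)$ vanish modulo $\LL$ in all degrees at least $n_0+\ind(X)$.
\end{proof}

\end{document}
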